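\documentclass[11pt, notitlepage]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tmu}{\widetilde{\mu}}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{A Synchronous Coupling for Kac's Process with Hard Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Heydecker's theorem that Kac's process, for hard potentials with a moderate angular singularity, is approximated by its cutoff versions uniformly in the number of particles $N$. The two processes are driven by the same noise, and the estimate follows from one linear Lyapunov inequality. The resulting bound is stronger than the original: it has no $N^{-1/2}$ remainder, it is linear in the initial moments, and the cutoff error is squared.
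\end{abstract}

\section{Introduction \& Main Results}

In Kac's model \cite{Kac} of a dilute gas, $N\ge2$ particles with velocities in $\RR^d$, $d\ge 2$, undergo random binary collisions
\begin{equation}\label{eq:collision}
v\mapsto v'=\frac{v+v_\star}{2}+\frac{|v-v_\star|}{2}\sigma,\qquad v_\star\mapsto v_\star'=\frac{v+v_\star}{2}-\frac{|v-v_\star|}{2}\sigma,\qquad \sigma\in\Sp^{d-1}.
\end{equation}
Momentum and energy are conserved, so we may work on
\[
\Sp_N=\Big\{V\in(\RR^d)^N:\ \sum_i V^i=0,\ \sum_i|V^i|^2=N\Big\},
\]
or on the set $\Ss_N$ of empirical measures $N^{-1}\sum_i\delta_{V^i}$ of points of $\Sp_N$. A \emph{Kac process} with kernel $B$ is a c\`adl\`ag Markov process in $\Ss_N$ whose generator acts on functions $F$, Lipschitz for the Wasserstein$_1$ distance, by
\begin{equation}\label{eq:generator}
\mathcal{G}F(\mu)=N\int\Big(F\big(\mu+\tfrac1N(\delta_{v'}+\delta_{v'_\star}-\delta_v-\delta_{v_\star})\big)-F(\mu)\Big)B(v-v_\star,\sigma)\,d\sigma\,\mu(dv)\mu(dv_\star).
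\end{equation}

\paragraph{The Kernel.} With $\theta$ the angle between $X$ and $\sigma$, we take
\[
B(X,\sigma)=|X|^\gamma(\sin\theta)^{2-d}\beta(\theta),\qquad 0\le\gamma\le1.
\]
Here $\beta\ge0$ is continuous on $(0,\pi/2)$, vanishes beyond $\pi/2$, and satisfies, for some $\kappa<\infty$,
\begin{equation}\label{eq:hyp}
\int_0^{\pi/2}\beta=\infty,\qquad \int_0^{\pi/2}\theta\beta(\theta)\,d\theta<\infty,\qquad \int_\theta^{\pi/2}\beta\le\kappa\beta(\theta)\quad(0<\theta<\pi/2).
\end{equation}
The kernels of Heydecker \cite{Hey} have $\beta(\theta)=b(\cos\theta)\sim\theta^{-1-\nu}$ as $\theta\downarrow0$, where $0\le\nu<1$ and $b\ge0$ is convex on $(-1,1)$ and vanishes on $(-1,0)$. Such a $b$ is continuous and nondecreasing, so \eqref{eq:hyp} holds with $\kappa=\pi/2$. It also holds whenever $\beta$ lies between two positive multiples of $\theta^{-1-\nu}$ on $(0,\pi/2)$.

\paragraph{The Angular Cutoff.} Let $H(\theta)=|\Sp^{d-2}|\int_\theta^{\pi/2}\beta$. By \eqref{eq:hyp}, $H'<0$ wherever $H>0$, so $H$ has a decreasing $C^1$ inverse $G:(0,\infty)\to(0,\pi/2)$. Moreover $s|G'(s)|\le\kappa$, and $\int_0^\infty s|G'(s)|\,ds=\int_0^\infty G=|\Sp^{d-2}|\int_0^{\pi/2}\theta\beta(\theta)\,d\theta$. Thus
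\begin{equation}\label{eq:g}
g(s):=G(s)+s|G'(s)|\quad\text{is bounded and integrable on }(0,\infty).
\end{equation}
The \emph{$K$-cutoff} Kac process has the kernel $B_K=B\,1(\theta>G(K))$, of total mass $K|X|^\gamma$. We allow $K=\infty$, meaning no cutoff. The size of the discarded collisions is measured by
\[
\eps_K=\|G\|_{L^1(K,\infty)}+\|G\|_{L^2(K,\infty)},\qquad \eps_\infty=0.
\]
For the kernels of \cite{Hey} with $\nu>0$, $H(\theta)\le c\theta^{-\nu}$ gives $G(s)\le cs^{-1/\nu}$, and so
\begin{equation}\label{eq:eps}
\eps_K\le cK^{1-1/\nu}\qquad(K\ge1).
\end{equation}
For $\nu=0$, where this power is undefined, the same computation shows that $\eps_K$ decays exponentially.

\paragraph{Moments and Distances.} As in \cite{Hey}, $\Lambda_k(\mu,\tmu)$ is the larger of the integrals of $(1+|v|^2)^{k/2}$ against $\mu$ and $\tmu$, and
\[
W_p^2(\mu,\tmu)=\inf_\pi\int(1+|v|^p+|\tv|^p)\,|v-\tv|^2\,\pi(dv,d\tv),
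\]
where $\pi$ runs over the couplings of $\mu$ and $\tmu$. Throughout, $l=p+2+\gamma$. Constants $c$ depend only on $B$ and $d$, while constants $C$ may also depend on $p$. Both may change from line to line, and neither depends on $N$ or on the cutoff.

\subsection{Main Results}

\begin{theorem}[Synchronous Coupling of Kac Processes]\label{thm:main}
Assume \eqref{eq:hyp}. There are $p_0\ge2$ and $K_0\ge1$, depending only on $B$ and $d$, with the following property. Let $p\ge p_0$, $K_0\le K\le K'\le\infty$, $N\ge2$ and $\mu_0,\tmu_0\in\Ss_N$. Then a $K'$-cutoff Kac process $\mu_t$ from $\mu_0$ and a $K$-cutoff Kac process $\tmu_t$ from $\tmu_0$ can be coupled so that, for all $T\ge0$,
\begin{equation}\label{eq:main}
\EE\Big[\sup_{t\le T}W_p^2(\mu_t,\tmu_t)\Big]\le Ce^{CT}\Big(\Lambda_p(\mu_0,\tmu_0)\,W_p^2(\mu_0,\tmu_0)+T\,\Lambda_l(\mu_0,\tmu_0)\,\eps_K^2\Big).
\end{equation}
\end{theorem}

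The case $K'=\infty$ contains the main theorem of \cite{Hey}.

\begin{theorem}[{\cite[Theorem 1]{Hey}}]\label{thm:hey}
Let $B$ be one of the kernels of \cite{Hey}, with $0<\nu<1$, and let $p>p_0$, $K>K_0$. Suppose that $\Lambda_{p+\gamma}$, $\Lambda_l$ and $\Lambda_{2l}$, evaluated at $(\mu_0,\tmu_0)$, are at most $a_1,a_2,a_3$ respectively. Then a noncutoff Kac process $\mu_t$ and a $K$-cutoff Kac process $\tmu_t$ with these initial data can be coupled so that, for all $t,T\ge 0$,
\begin{align*}
\EE\big[W_p^2(\mu_t,\tmu_t)\big]&\le e^{Ca_1(1+t)}\Big(W_p^2(\mu_0,\tmu_0)+a_2K^{1-1/\nu}\Big)+Ca_3^2\,tN^{-1/2},\\
\EE\Big[\sup_{t\le T}W_p^2(\mu_t,\tmu_t)\Big]&\le e^{Ca_1(1+T)}\Big(W_p^2(\mu_0,\tmu_0)+a_2TK^{1-1/\nu}+Ca_3^2(1+T)^2N^{-1/2}\Big).
\end{align*}
\end{theorem}

\begin{proof}[Proof, given Theorem \ref{thm:main}]
We have $1\le\Lambda_p\le a_1$, and $\eps_K^2\le cK^{2-2/\nu}\le cK^{1-1/\nu}$ by \eqref{eq:eps}. Also $Ca_1(1+T)e^{CT}\le e^{C'a_1(1+T)}$ for a larger constant $C'$. Hence \eqref{eq:main} gives both bounds, even without the terms in $a_3$.
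\end{proof}

Theorem \ref{thm:main} also covers $\nu=0$, with an exponentially small cutoff error. The coupling is applied in \cite{Hey} to the Boltzmann equation and to propagation of chaos; we do not revisit those deductions.

\subsection{Plan of the Paper}
\begin{enumerate}[label=\roman*).]
\item Section \ref{sec:sde} writes the Kac process as the solution of a stochastic differential equation with Lipschitz coefficients. This gives both the process and the coupling.
\item Section \ref{sec:coupling} states the Lyapunov inequality, Lemma \ref{lem:key}, and deduces Theorem \ref{thm:main}.
\item Section \ref{sec:calc} proves Lemma \ref{lem:key}.
\end{enumerate}
Beyond textbook facts about Poisson integrals and optimal transport, the only outside result used is the existence and uniqueness theorem for Lipschitz jump equations, stated in Section \ref{sec:sde}.

\subsection{Literature Review}

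\paragraph{1. Coupling Collisions.} The method originates with Tanaka \cite{Tan}. In dimension $3$, no frame of $X^\perp$ depends continuously on $X\ne0$, and the usual remedy, known as Tanaka's trick, rotates the azimuth of one process according to the current states of both. See \cite{FMe,FG,FMi}, the parallel coupling of Rousset \cite{Rou}, and, for Kac's process with hard potentials, \cite{Hey,LXZ}. We take from Fournier and Gu\'erin \cite{FG} the substitution $\theta=G(z/|X|^\gamma)$, which moves the velocity dependence from the rate to the angle. We then insert a factor which switches the rate off exactly where our azimuth is singular. No rotation is needed after this, nor any compactness argument to construct the process. We have not seen this parametrisation elsewhere.

\paragraph{2. The Povzner Cancellation.} For hard potentials, Gr\"onwall's argument loses a weight $|v|^\gamma$. In \cite{FMo,FMi,LXZ} the loss is paid for with exponential moments. Heydecker's idea \cite{Hey}, carried over to the Landau equation in \cite{FH}, is to weight the cost by $|v|^p$. This produces a negative term of Povzner type \cite{Pov}, whose coefficient is unbounded in $p$ and so overcomes the loss. We use the same idea, and Lemma \ref{lem:collision} is a first-order form of his calculation. In \cite{Hey}, the resulting Gr\"onwall coefficient is a random empirical moment. It is controlled through moment estimates, a concentration lemma and stopping times, and the supremum in time needs a further quadratic variation estimate. These steps are the source of the $N^{-1/2}$ terms, and none of them appears below.

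\paragraph{3. Weighted Semimetrics.} We avoid those steps by adding the empirical moment to the weight of every particle. Multiplying a distance by a Lyapunov function is an idea of Hairer and Mattingly \cite{HM}. Guillin, Le Bris and Monmarch\'e \cite{GLM} used a weight of the same shape as ours, an individual term plus its empirical average, for mean-field Langevin dynamics.

\section{A Lipschitz Jump Equation for the Kac Process}\label{sec:sde}

The noise of a collision is a pair $\zeta=(\xi,z)\in\Sp^{d-1}\times(0,\infty)$, with intensity $m(d\zeta)=\frac{d}{d-1}\,d\xi\,dz$, where $d\xi$ is the uniform probability measure. For a relative velocity $X\notin\RR\xi$, set
\[
e=\frac{X}{|X|},\qquad n=\xi-(\xi\cdot e)e,\qquad r=|n|,\qquad \varphi=\frac nr,\qquad \rho=|X|^\gamma r^2,\qquad s=\frac z\rho,
\]
and define the jump
\begin{equation}\label{eq:a}
a_K(X,\zeta)=\frac{\cos\theta-1}{2}\,X+\frac{\sin\theta}{2}\,|X|\,\varphi,\qquad \theta=G(s)\,1(s<K).
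\end{equation}
For $X\in\RR\xi$ put $a_K=0$, and write $a=a_\infty$. Note that $|a_K|=|X|\sin(\theta/2)$. Also, $v+a_K(v-v_\star,\zeta)$ and $v_\star-a_K(v-v_\star,\zeta)$ are the velocities \eqref{eq:collision} for $\sigma=e\cos\theta+\varphi\sin\theta$.

Fix $X\neq0$. Under $d\xi$, the vector $\varphi$ is uniform on the unit sphere of $X^\perp$ and independent of $r$, and $r^2$ has mean $(d-1)/d$. Since $dz=|X|^\gamma r^2\,ds$,
\begin{equation}\label{eq:law}
\text{the image of $m$ under $\zeta\mapsto(s,\varphi)$ is $\;|X|^\gamma\,ds\otimes(\text{uniform probability})$.}
\end{equation}
The substitution $s=H(\theta)$ now shows that, on $\{s<K\}$, the direction $\sigma$ has intensity $B_K(X,\sigma)\,d\sigma$.

\begin{lemma}[Lipschitz Estimate]\label{lem:lip}
Let $0<K\le K'\le\infty$ and $|X|,|Y|\le A$. Then, for $k=1,2$,
\[
\int|a_{K'}(X,\zeta)-a_K(Y,\zeta)|^k\,m(d\zeta)\le cA^\gamma\big(|X-Y|+\eps_KA\big)^k.
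\]
\end{lemma}

\begin{proof}
By \eqref{eq:law}, $\int|a(Y,\cdot)-a_K(Y,\cdot)|^k\,dm\le A^{\gamma+k}\int_K^\infty G^k\le A^\gamma(\eps_KA)^k$. The same holds for $X$ and $K'$, because $\eps_{K'}\le\eps_K$. It therefore suffices to treat $K=K'=\infty$.

Fix $\xi$, and let $\partial$ be the derivative in $X$ along a unit vector. Off the line $\RR\xi$ we have $|\partial e|\le1/|X|$, hence $|\partial n|\le2/|X|$, and hence
\[
|\partial\varphi|\le\frac{2}{r|X|},\qquad \frac{|\partial\rho|}{\rho}\le\frac{5}{r|X|},\qquad |\partial\theta|\le\frac{5s|G'(s)|}{r|X|}.
\]
Differentiating \eqref{eq:a} gives
\[
2|\partial a|\le(1-\cos\theta)+\sin\theta+|X|\,|\partial\varphi|\sin\theta+|X|\,|\partial\theta|\le 5g(s)/r .
\]
The factor $r^2$ in $\rho$ cancels this singularity: by \eqref{eq:g}, and since $k\le 2$,
\begin{equation}\label{eq:deriv}
\int_0^\infty|\partial a|^k\,dz\le c\,|X|^\gamma r^{2-k}\int_0^\infty g^k\,ds\le c|X|^\gamma.
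\end{equation}
The map $a(\cdot,\zeta)$ is continuous at points of $\RR\xi$, since $|a|\le|X|G(z/\rho)$ and $G(\infty)=0$. The segment $[X,Y]$ either lies in this line, where $a=0$, or meets it at most once. In the second case, with $\partial$ taken along the segment, Jensen's inequality gives
\[
|a(X,\zeta)-a(Y,\zeta)|^k\le|X-Y|^k\int_0^1|\partial a|^k\big(Y+\alpha(X-Y),\zeta\big)\,d\alpha.
\]
Integrate in $z$ using \eqref{eq:deriv}, and then in $\xi$.
\end{proof}

For ordered pairs $i\ne j$, let $\Nn^{ij}$ be independent Poisson random measures with intensity $N^{-1}dt\,m(d\zeta)$. Writing $h\mathbf{e}_i\in(\RR^d)^N$ for the vector $h$ placed in the $i$th slot, consider
\begin{equation}\label{eq:sde}\tag{E$_K$}
V_t=V_0+\sum_{i\ne j}\int_{(0,t]}\int a_K(V^i_{\tau-}-V^j_{\tau-},\zeta)\,(\mathbf{e}_i-\mathbf{e}_j)\,\Nn^{ij}(d\tau,d\zeta).
\end{equation}
We use the following standard theorem \cite[Chapter IV, Theorem 9.1]{IW}. \emph{Let $\Nn$ be a Poisson random measure with intensity $dt\,\pi(d\zeta)$, where $\pi$ is $\sigma$-finite. Let $f$ be measurable, with $V\mapsto f(V,\cdot)$ Lipschitz from a Euclidean space into both $L^1(\pi)$ and $L^2(\pi)$. Then $dV_t=\int f(V_{t-},\zeta)\,\Nn(dt,d\zeta)$ has a unique c\`adl\`ag adapted solution from each starting point.} The reference treats the compensated equation, which differs from this one by the Lipschitz drift $\int f\,d\pi$. As usual, uniqueness makes the solution Markov.

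\begin{proposition}\label{prop:sde}
For $0<K\le\infty$ and $V_0\in\Sp_N$, equation \eqref{eq:sde} has a unique solution. It stays in $\Sp_N$, and its empirical measure is a $K$-cutoff Kac process.
\end{proposition}

\begin{proof}
Any solution is the sum of its jumps, and these conserve momentum and energy, so it stays in $\Sp_N$. If $K<\infty$, only atoms with $z<K(2\sqrt N)^\gamma$ act. These are finitely many in bounded time, and the equation is solved jump by jump.

If $K=\infty$, evaluate the coefficient at the projection of $V$ onto the ball of radius $2\sqrt N$. By Lemma \ref{lem:lip} and $a(0,\cdot)=0$, the theorem above applies. Inside the ball the jumps are still conservative, so the solution never leaves $\Sp_N$, and the projection has no effect.

Relabelling the particles only permutes the $\Nn^{ij}$. The law of the empirical measure process therefore depends on $V_0$ only through its empirical measure, so this process is Markov. The compensation formula and \eqref{eq:law} identify its generator as \eqref{eq:generator}, with kernel $B_K$.
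\end{proof}

\section{Synchronous Coupling of the Kac Processes}\label{sec:coupling}

Let $K\le K'$. The coupling consists of the solutions $V_t$ of (E$_{K'}$) and $\widetilde V_t$ of (E$_K$) driven by the same measures $\Nn^{ij}$. For a Lipschitz function $F$ on $\Sp_N\times\Sp_N$, let $\Delta_{ij}F$ be the change in $F$ caused by an atom $\zeta$ of $\Nn^{ij}$, and define the bounded functions
\[
\Ll F=\frac1N\sum_{i\ne j}\int\Delta_{ij}F\,dm,\qquad \Ll^+F=\frac1N\sum_{i\ne j}\int(\Delta_{ij}F)^+\,dm.
\]
The increments of $F(t)=F(V_t,\widetilde V_t)$ are the absolutely convergent sums of its jumps. The compensation formula therefore gives
\begin{equation}\label{eq:dynkin}
\EE F(t)=F(0)+\int_0^t\EE\,\Ll F(\tau)\,d\tau,\qquad \EE\sup_{t\le T}F(t)\le F(0)+\int_0^T\EE\,\Ll^+F(\tau)\,d\tau.
\end{equation}

\subsection{A Povzner Inequality for the Coupling}
Put $u^i=V^i-\widetilde V^i$ and $\omega^i_k=1+|V^i|^k+|\widetilde V^i|^k$, and define
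\[
M_k=\frac1N\sum_i\omega^i_k,\qquad U=\frac1N\sum_i|u^i|^2,\qquad D_k=\frac1N\sum_i\omega^i_k|u^i|^2,\qquad \Phi_k=D_k+M_kU.
\]
The quantity to be bounded is $D_p$. Its drift contains a multiple of $M_{p+\gamma}U$, which is not controlled by $D_p$ uniformly in $N$. The drift of $M_pU$ contains the same product with a large negative coefficient. Their sum $\Phi_p$ consequently satisfies a linear inequality.

\begin{lemma}[Lyapunov Inequality]\label{lem:key}
There are $p_0\ge2$ and $K_0\ge1$, depending only on $B$ and $d$, such that for $p\ge p_0$ and $K_0\le K\le K'\le\infty$, the following hold on $\Sp_N\times\Sp_N$:
\begin{align}
\Ll\Phi_p+\Phi_{p+\gamma}&\le C\big(\Phi_p+\eps_K^2M_l\big),\label{eq:key1}\\
\Ll^+D_p&\le C\big(\Phi_{p+\gamma}+\eps_K^2M_l\big),\label{eq:key2}\\
\Ll M_l&\le CM_l.\label{eq:key3}
\end{align}
\end{lemma}

We prove the lemma in Section \ref{sec:calc}, after showing that it gives the theorem.

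\subsection{Proof of Theorem \ref{thm:main}}
By Birkhoff's theorem, some permutation is an optimal coupling of $\mu_0$ and $\tmu_0$. We may thus label the initial velocities so that $D_p(0)=W_p^2(\mu_0,\tmu_0)$. Since $U\le D_p$,
\begin{equation}\label{eq:initial}
\Phi_p(0)\le4\Lambda_p(\mu_0,\tmu_0)\,W_p^2(\mu_0,\tmu_0),\qquad M_l(0)\le3\Lambda_l(\mu_0,\tmu_0).
\end{equation}
Let $\mu_t,\tmu_t$ be the empirical measures of $V_t,\widetilde V_t$. They are Kac processes by Proposition \ref{prop:sde}, and $W_p^2(\mu_t,\tmu_t)\le D_p(t)$.

Take the same $C$ in all three inequalities of Lemma \ref{lem:key}. By \eqref{eq:dynkin} and \eqref{eq:key3}, $\EE M_l(t)\le e^{Ct}M_l(0)$. Then \eqref{eq:key1} gives, for almost every $t$,
\[
\frac{d}{dt}\Big(e^{-Ct}\,\EE\Phi_p(t)\Big)+e^{-Ct}\,\EE\Phi_{p+\gamma}(t)\le C\eps_K^2M_l(0).
\]
Integrating, and using $\Phi_p\ge0$,
\[
\int_0^T\EE\Phi_{p+\gamma}(t)\,dt\le e^{CT}\big(\Phi_p(0)+CT\eps_K^2M_l(0)\big).
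\]
By \eqref{eq:key2}, this integral controls the upward jumps of $D_p$. The second part of \eqref{eq:dynkin} yields
\[
\EE\sup_{t\le T}D_p(t)\le D_p(0)+Ce^{CT}\big(\Phi_p(0)+T\eps_K^2M_l(0)\big),
\]
with a new $C$. Together with \eqref{eq:initial}, this is \eqref{eq:main}.\qed

\section{Main Calculations on the Coupling}\label{sec:calc}

Fix $p\ge2$ and $K\le K'$. It is essential here that constants $c$ do not depend on $p$.

\subsection{A Single Collision}
Let the coupled particle $(v,\tv)$ collide with $(v_\star,\tv_\star)$, so that
\[
v'=v+a_{K'}(v-v_\star,\zeta),\qquad \tv'=\tv+a_K(\tv-\tv_\star,\zeta).
\]
Write $u=v-\tv$, $u_\star=v_\star-\tv_\star$ and $\omega_k=1+|v|^k+|\tv|^k$, with primes for values after the collision. Set
\[
x=\max(1,|v|,|\tv|),\qquad y=\max(1,|v_\star|,|\tv_\star|),\qquad R=x^py^\gamma+x^\gamma y^p,
\]
so that $x^k\le\omega_k\le3x^k$. We use two elementary inequalities:
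\begin{gather}
(A_1+A_2)^k\le A_1^k+A_2^k+k2^{k-1}\big(A_1^{k-1}A_2+A_1A_2^{k-1}\big)\qquad(A_1,A_2\ge0,\ k\ge2),\label{eq:binom}\\
x^\alpha y^{p+\gamma-\alpha}\le R\qquad(\gamma\le\alpha\le p).\label{eq:mixed}
\end{gather}
The first follows from the mean value theorem, and the second from convexity in $\alpha$. Finally, let
\[
\lambda=\lambda(p,K)=\int_0^K\Big(1-\cos^p\frac{G(s)}{2}\Big)ds.
\]
This is increasing in $p$ and in $K$, and $\lambda\le p\int_0^\infty G\le C$.

\begin{lemma}\label{lem:collision}
In this notation,
\begin{align}
\int(\omega_p'-\omega_p)\,dm&\le-\lambda\,\omega_{p+\gamma}+cy^{p+\gamma}+CR,\label{eq:P}\\
\int(\omega_p'-\omega_p)^+\,dm&\le cy^{p+\gamma}+CR,\label{eq:Pplus}\\
\int\big||u'|^2-|u|^2\big|\,dm&\le c(x+y)^\gamma\big(|u|^2+|u_\star|^2+\eps_K^2(x+y)^2\big),\label{eq:T}\\
\int\omega_p'\,\big||u'|^2-|u|^2\big|\,dm&\le\big(c(x^{p+\gamma}+y^{p+\gamma})+CR\big)\big(|u|^2+|u_\star|^2\big)+C\eps_K^2(x^l+y^l).\label{eq:Tw}
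\end{align}
\end{lemma}

\begin{proof}
Let $X=v-v_\star$ and suppose that $X\ne0$. From \eqref{eq:a},
\[
|v'|^2=|v|^2\cos^2\tfrac\theta2+|v_\star|^2\sin^2\tfrac\theta2+|X|\,(v\cdot\varphi)\sin\theta.
\]
As $\varphi$ is a unit vector orthogonal to $X$, we have $|X|\,|v\cdot\varphi|\le|v\wedge X|=|v\wedge v_\star|\le|v||v_\star|$. Hence
\begin{equation}\label{eq:speed}
|v'|\le|v|\cos\tfrac\theta2+|v_\star|\sin\tfrac\theta2,
\end{equation}
and \eqref{eq:binom} gives
\[
|v'|^p-|v|^p\le-\big(1-\cos^p\tfrac\theta2\big)|v|^p+\theta\,\big(y^p+C(x^{p-1}y+xy^{p-1})\big).
\]
We integrate using \eqref{eq:law} and $|v|^\gamma-y^\gamma\le|X|^\gamma\le x^\gamma+y^\gamma$. The first term is nonpositive, and its integral is at most $-\lambda|X|^\gamma|v|^p\le-\lambda|v|^{p+\gamma}+\lambda R$. The second is nonnegative, and by \eqref{eq:mixed} its integral is at most $cy^{p+\gamma}+CR$. If $X=0$ there is no jump, and both upper bounds are nonnegative. Adding the same estimates for $\tv$, and using $\lambda\le C\le CR$, proves \eqref{eq:P} and \eqref{eq:Pplus}.

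Next, $\big||u'|^2-|u|^2\big|\le2|u||u'-u|+|u'-u|^2$. Apply Lemma \ref{lem:lip} with $Y=\tv-\tv_\star$ and $A=x+y$. Since $X-Y=u-u_\star$, this gives \eqref{eq:T}.

Finally, $\omega_p'\le3(x+y)^p$ by \eqref{eq:speed}, while $(x+y)^{p+\gamma}\le x^{p+\gamma}+y^{p+\gamma}+CR$ by \eqref{eq:binom} and \eqref{eq:mixed}. So \eqref{eq:Tw} follows from \eqref{eq:T}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Let $\Av$ denote the average over all $N^2$ pairs $(i,j)$, with $(v,\tv)=(V^i,\widetilde V^i)$ and $(v_\star,\tv_\star)=(V^j,\widetilde V^j)$. We have $-a_K(X,\xi,z)=a_K(-X,-\xi,z)$, and $m$ is even in $\xi$, so the two partners in a collision play symmetric roles. Thus, for $F=N^{-1}\sum_if(V^i,\widetilde V^i)$,
\begin{equation}\label{eq:sym}
\Ll F=2\Av\int(f'-f)\,dm,\qquad \Ll^+F\le2\Av\int(f'-f)^+\,dm.
\end{equation}
The normalisation of the energy gives $M_\gamma\le3$. Therefore $\Av R\le6M_p$, and
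\begin{equation}\label{eq:averages}
\begin{split}
\Av\big[(x^{p+\gamma}+y^{p+\gamma})(|u|^2+|u_\star|^2)\big]&\le2\Phi_{p+\gamma},\\
\Av\big[R\,(|u|^2+|u_\star|^2)\big]&\le6(D_p+M_pD_\gamma).
\end{split}
\end{equation}
We collect the lower order terms in $\Ee=D_p+M_pD_\gamma+\eps_K^2M_l$.

\paragraph{1. The Moment $M_p$.} Averaging \eqref{eq:P} gives, for some $c_1=c_1(B,d)$,
\begin{equation}\label{eq:LM}
\Ll M_p\le-(2\lambda-c_1)M_{p+\gamma}+CM_p.
\end{equation}

\paragraph{2. The Distance $D_p$.} Write
\[
\omega_p'|u'|^2-\omega_p|u|^2=(\omega_p'-\omega_p)|u|^2+\omega_p'\big(|u'|^2-|u|^2\big).
\]
Bound the first term by \eqref{eq:P} or \eqref{eq:Pplus}, and the second by \eqref{eq:Tw}. By \eqref{eq:sym} and \eqref{eq:averages}, for some $c_2=c_2(B,d)$,
\begin{equation}\label{eq:LD}
\Ll D_p\le-2\lambda D_{p+\gamma}+c_2\Phi_{p+\gamma}+C\Ee,\qquad \Ll^+D_p\le c_2\Phi_{p+\gamma}+C\Ee.
\end{equation}

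\paragraph{3. The Product $M_pU$.} Conservation of energy gives $|v'|^p+|v'_\star|^p\le2^{p/2}(|v|^p+|v_\star|^p)$, so a collision multiplies $M_p$ by at most $2^{p/2}$. Hence
\[
\Delta_{ij}(M_pU)\le U\,\Delta_{ij}M_p+2^{p/2}M_p\,(\Delta_{ij}U)^+.
\]
Averaging \eqref{eq:T}, and using $M_\gamma U\le3D_\gamma$, gives $\Ll^+U\le c(D_\gamma+\eps_K^2M_{2+\gamma})$. Also $M_pM_{2+\gamma}\le18M_l$, because $x^py^{2+\gamma}\le x^l+y^l$. With \eqref{eq:LM} and $U\le D_\gamma$, we obtain
\[
\Ll(M_pU)\le-(2\lambda-c_1)M_{p+\gamma}U+C\Ee.
\]
Adding this to \eqref{eq:LD},
\begin{equation}\label{eq:LPhi}
\Ll\Phi_p\le-(2\lambda-c_1-c_2)\,\Phi_{p+\gamma}+C\Ee.
\end{equation}

\paragraph{4. Absorbing $M_pD_\gamma$.} We claim that for each $\delta>0$ there is $C_\delta=C_\delta(p,\gamma)$ with
\begin{equation}\label{eq:absorb}
M_pD_\gamma\le\delta\,\Phi_{p+\gamma}+C_\delta\Phi_p.
\end{equation}
If $\gamma=0$, the left side is at most $3M_pU\le3\Phi_p$. If $\gamma>0$, distinguishing the cases $9x^\gamma\le\delta y^\gamma$ and $9x^\gamma>\delta y^\gamma$ shows that $9y^px^\gamma\le\delta y^{p+\gamma}+C_\delta x^py^\gamma$. Multiply by $|u|^2$ and average, to find $M_pD_\gamma\le\delta M_{p+\gamma}U+C_\delta M_\gamma D_p$. Since $M_\gamma\le3$, the claim follows.

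\paragraph{5. Choice of $K_0$ and $p_0$.} Let $K_0=c_1+c_2+2$. Since $0<G<\pi/2$, monotone convergence gives $\lambda(p,K_0)\to K_0$ as $p\to\infty$. Choose $p_0\ge2$ with $2\lambda(p_0,K_0)\ge K_0$. Then
\[
2\lambda(p,K)\ge c_1+c_2+2\qquad\text{for all }p\ge p_0,\ K\ge K_0.
\]
Now \eqref{eq:key1} follows from \eqref{eq:LPhi} and \eqref{eq:absorb}, with $\delta$ so small that $C\delta\le1$. Inequality \eqref{eq:key2} follows from \eqref{eq:LD}, \eqref{eq:absorb} and $\Phi_p\le3\Phi_{p+\gamma}$. Lastly, \eqref{eq:key3} follows from \eqref{eq:LM} with $l$ in place of $p$.\qed

\end{document}
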